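\documentclass[10pt, letterpaper, headings=small]{scrartcl}
\setkomafont{disposition}{\normalfont\rmfamily\bfseries}
\usepackage{amsthm, amsmath, amssymb, paralist}
\usepackage{natbib}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\ev}{\mathrm{E}}
\DeclareMathOperator{\prob}{\mathrm{P}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\pto}{\overset{\mathrm{P}}{\to}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathbb{M}}

\title{\normalsize\uppercase{An Elementary Proof of the Validity of the\\ Wild Gradient Bootstrap}}
\author{Claude}
\date{Autonomous unpublished manuscript}

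\begin{document}
\maketitle

\begin{abstract}\small
In this paper I give a short proof of Hagemann's theorem that the wild gradient bootstrap consistently estimates the distribution and the covariance function of the quantile regression process when the data come in heterogeneous clusters. The proof combines convexity and monotonicity with the inequalities of L\'evy and Rosenthal. It needs no entropy bounds, chaining, or peeling. It also gives slightly more than the original: the covariates may be unbounded, and any moment of order above two suffices for uniform consistency of the covariance estimate.
\\
\\
\emph{JEL classification}: C01, C15, C21\\
\emph{Keywords}: quantile regression, clustered data, bootstrap, convexity
\end{abstract}

\section{Introduction}
Inference in quantile regression (QR) is difficult when observations come in dependent groups such as classrooms or firms. The asymptotic covariance of the \citet{koenkerbassett1978} estimator then involves both an unknown conditional density and the unknown dependence within groups. The wild gradient bootstrap of \citet{chenetal2003} and \citet{hagemann2017} avoids estimating either by adding a random linear term to the QR objective. Hagemann's main result is that, with many clusters of bounded size, this bootstrap reproduces the limit law of the whole QR process and estimates its covariance function uniformly. In this paper I give an elementary proof of that result.

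The original proof, which is the only one of the full statement that I know, rests on empirical process theory for non-identically distributed data. It uses Vapnik--Chervonenkis classes, a maximal inequality based on uniform entropy, and a special measurability condition. It also uses the functional central limit theorem and the uniform law of large numbers of \citet{pollard1990}, the multiplier theorem of \citet{kosorok2003}, and a peeling argument adapted from \citet{kato2011}. The limit law and the uniform convergence of the covariances require separate calculations.

I replace all of this by three observations. First, a conditional quantile is monotone in the quantile index. Along any fixed translate of the true coefficient function, each residual therefore changes sign at most once, and L\'evy's inequality controls the supremum over quantiles. Second, finitely many translates control an entire ball of coefficients, up to an error that is a small fraction of its radius. Their number does not depend on the radius. Third, by convexity, a minimizer is located by the gradient on a single sphere. A large sphere gives tail bounds and a small sphere gives a linear representation. Together these yield a representation that holds in mean square, uniformly in the quantile index. The limit law and the covariance function can both be read off from it.

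The individual devices are not new. Convexity arguments for regression estimators are due to \citet{jureckova1977}, \citet{pollard1991}, and \citet{hjortpollard1993}, among others. The closest precedent is \citet{kato2009}, who extends them to processes of minimizers and obtains a simple derivation of the limit law of the QR process. Enclosing residual indicators between finitely many monotone bounds is the classical route to asymptotic linearity; see \citet{bickel1975}, \citet{koulossiander1994}, and \citet{koul2002}. \citet{gutenbrunnerjureckova1992} use asymptotic linearity to study the QR process. Bounding a weighted empirical distribution function by symmetrizing and ordering the observations is an idea I take from \citet{marcuszinn1984}. The passage to finitely many quantiles in the bootstrap limit follows \citet[Section 2.9]{vandervaartwellner1996}. What I add is that the same finite enclosure works at every radius and for the bootstrap gradient as well. It therefore supplies the moment bounds that a covariance estimate needs and that convergence in distribution does not provide.

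Related bootstrap results cover other settings. \citet{bellonietal2019} study a gradient bootstrap for series QR with independent observations. \citet{wangzhang2024} consider instrumental variables QR with a few large clusters. \citet{yomakouetal2026} develop a multiplier bootstrap for reweighted Z-estimators with arbitrary cluster sizes.

Section \ref{s:qreg} sets up the model and gives the limit of the QR process. Section \ref{s:boot} states the bootstrap theorem and its consequence for tests, and Section \ref{s:conc} concludes. Appendix \ref{s:aux} states four lemmas and Appendix \ref{s:proofs} proves everything.

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, $|g|_T=|g(\tau)|_T=\sup_{\tau\in T}|g(\tau)|$, and $\leadsto$ denotes weak convergence. Unspecified limits are taken as $n\to\infty$. Probabilities and expectations of suprema that may fail to be measurable are outer.

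\section{The Clustered Quantile Regression Model}\label{s:qreg}
This section lists the assumptions, compares them with those of \citet{hagemann2017}, and states the large-sample behavior of the QR estimator.

Cluster $i=1,\dots,n$ consists of responses $Y_{ik}$ and covariates $X_{ik}\in\R^d$, $k=1,\dots,c_i$. Dependence inside a cluster is unrestricted.
\begin{assumption}\label{as:data}
The clusters are mutually independent and $c_i\leq c_{\max}<\infty$ for all $i$.
\end{assumption}
Let $F_{ik}(y\mid x)$ be the distribution function of $Y_{ik}$ given $X_{ik}=x$, and put $Q_{ik}(t\mid x)=\inf\{y:F_{ik}(y\mid x)\geq t\}\in[-\infty,\infty]$ for $t\in[0,1]$.
\begin{assumption}\label{as:model}
The set $T\subset(0,1)$ is compact and $B\subset\R^d$ is compact and convex. For each $\tau\in T$ there is an interior point $\beta(\tau)$ of $B$ such that $Q_{ik}(\tau\mid x)=x^\top\beta(\tau)$ for all $i$, $k$, and all $x$ in the support of $X_{ik}$.
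\end{assumption}
With $\rho_\tau(y)=y\psi_\tau(y)$ and $\psi_\tau(y)=\tau-1\{y<0\}$, the estimator $\hat\beta_n(\tau)$ is any measurable minimizer over $B$ of
$$\M_n(\beta,\tau)=\frac1n\sum_{i=1}^n\sum_{k=1}^{c_i}\rho_\tau(Y_{ik}-X_{ik}^\top\beta).$$
Write $z_i(\beta,\tau)=\sum_{k=1}^{c_i}\psi_\tau(Y_{ik}-X_{ik}^\top\beta)X_{ik}$ for the score of cluster $i$, and $z_i(\tau)=z_i(\beta(\tau),\tau)$. Let $f_{ik}(y\mid x)$ be the density of $F_{ik}(y\mid x)$ and define
$$J_n(\tau)=\frac1n\sum_{i=1}^n\sum_{k=1}^{c_i}\ev f_{ik}\bigl(X_{ik}^\top\beta(\tau)\mid X_{ik}\bigr)X_{ik}X_{ik}^\top,\qquad \Sigma_n(\tau,\tau')=\frac1n\sum_{i=1}^n\ev z_i(\tau)z_i(\tau')^\top.$$
\begin{assumption}\label{as:smooth}
\begin{compactenum}[\upshape(i)]
\item $\sup_{i,k}\ev|X_{ik}|^q<\infty$ for some $q>2$.
\item The densities $y\mapsto f_{ik}(y\mid x)$ exist and are bounded and Lipschitz, with constants that do not depend on $i$, $k$, or $x$.
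\item The eigenvalues of $J_n(\tau)$ are at least $\lambda>0$ for all $n$ and all $\tau\in T$.
\end{compactenum}
\end{assumption}
\begin{assumption}\label{as:lim}
$J_n(\tau)\to J(\tau)$ and $\Sigma_n(\tau,\tau')\to\Sigma(\tau,\tau')$ for each $\tau,\tau'\in T$.
\end{assumption}
\begin{remark}
These conditions are implied by Hagemann's Assumptions 2.1--2.4.\footnote{Numbers refer to \texttt{arXiv:1407.7166}. Independence across clusters is phrased there for pairs of observations but is used as mutual independence of the clusters.} In place of Assumption \ref{as:smooth}(iii), he requires $n^{-1}\sum_{i,k}\ev X_{ik}X_{ik}^\top$ to be uniformly positive definite and $f_{ik}(x^\top\beta\mid x)\geq c>0$ for all $\beta\in B$. That is strictly stronger, because it forces the covariates to be bounded. Indeed, if $B$ contains a ball of radius $\delta$, then the density is at least $c$ on an interval of length $2\delta|x|$, so $|x|\leq 1/(2\delta c)$. Assumption \ref{as:smooth} has no such implication. It holds, for instance, in Hagemann's simulation design, which has a Gaussian covariate.
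\end{remark}

The first result contains Hagemann's Theorem 2.5. Let $V(\tau,\tau')=J^{-1}(\tau)\Sigma(\tau,\tau')J^{-1}(\tau')$ and $Z_n(\tau)=\sqrt n(\hat\beta_n(\tau)-\beta(\tau))$.
\begin{theorem}\label{th:clt}
Under Assumptions \ref{as:data}--\ref{as:lim}, for every $0<p<q$,
\begin{equation}\label{eq:bahadur}
\ev\biggl|Z_n(\tau)-J^{-1}(\tau)\frac1{\sqrt n}\sum_{i=1}^nz_i(\tau)\biggr|_T^p\to0.
\end{equation}
Moreover, $Z_n\leadsto\Z$ in $\ell^\infty(T)^d$, where $\Z$ is a centered Gaussian process with continuous paths and continuous covariance function $V$.
\end{theorem}

\section{Validity of the Wild Gradient Bootstrap}\label{s:boot}
In this section I define the bootstrap, state the main theorem, and apply it to tests.

Let $W_1,W_2,\dots$ be iid and independent of the data, with $\ev W_i=0$, $\ev W_i^2=1$, and $\ev|W_i|^q<\infty$. The bootstrap estimate $\hat\beta_n^*(\tau)$ is any measurable minimizer over $B$ of
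$$\M_n(\beta,\tau)+\W_n(\tau)^\top\beta/\sqrt n,\qquad\text{where}\quad \W_n(\tau)=\frac1{\sqrt n}\sum_{i=1}^nW_iz_i\bigl(\hat\beta_n(\tau),\tau\bigr).$$
Let $\ev^*$ denote expectation over the weights with the data held fixed, and put
$$Z_n^*(\tau)=\sqrt n\bigl(\hat\beta^*_n(\tau)-\hat\beta_n(\tau)\bigr),\qquad \hat V_n^*(\tau,\tau')=\ev^*Z_n^*(\tau)Z_n^*(\tau')^\top.$$
Denote by $\mathrm{BL}_1$ the set of $1$-Lipschitz maps from $\ell^\infty(T)^d$ to $[-1,1]$.

\begin{theorem}\label{th:boot}
Under Assumptions \ref{as:data}--\ref{as:lim},
\begin{compactenum}[\upshape(i)]
\item $\ev\bigl|Z_n^*(\tau)+J^{-1}(\tau)n^{-1/2}\sum_{i=1}^nW_iz_i(\tau)\bigr|_T^p\to0$ for every $0<p<q$,
\item $Z_n^*\leadsto\Z$ in $\ell^\infty(T)^d$ and $\sup_{\phi\in\mathrm{BL}_1}|\ev^*\phi(Z_n^*)-\ev\phi(\Z)|\pto0$, and
\item $\ev\sup_{\tau,\tau'\in T}|\hat V_n^*(\tau,\tau')-V(\tau,\tau')|\to0$.
\end{compactenum}
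\end{theorem}
\begin{remarks}
(i)~The second part is Hagemann's Theorem 3.1. The third part contains both halves of his Theorem 3.3, where convergence is in probability and uniformity requires $q>4$.

(ii)~The first part does the work. Since $q>2$, it applies with $p=2$, so $Z_n^*$ can be replaced by a sum that is linear in the weights, both in distributions and in second moments.
\end{remarks}

The validity of Kolmogorov--Smirnov tests follows. Let $R(\tau)$ be a continuous matrix function of full row rank and consider $\mathrm H_0\colon R(\tau)\beta(\tau)=\theta(\tau)$ for all $\tau\in T$. For a weight matrix function $\Omega$, let
$$K_n=\bigl|\Omega^{-1/2}(\tau)\sqrt n\bigl(R(\tau)\hat\beta_n(\tau)-\theta(\tau)\bigr)\bigr|_T,\qquad K_n^*=\bigl|\Omega^{-1/2}(\tau)R(\tau)Z_n^*(\tau)\bigr|_T.$$
Take these statistics to be measurable, and let $K^*_{n,1-\alpha}$ be the $1-\alpha$ quantile of $K_n^*$ given the data, where $0<\alpha<1$.
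\begin{corollary}\label{c:test}
Let Assumptions \ref{as:data}--\ref{as:lim} hold, and suppose that either
\begin{compactenum}[\upshape(a)]
\item $\Omega(\tau)=R(\tau)\hat V_n^*(\tau,\tau)R(\tau)^\top$ and $\Sigma(\tau,\tau)$ is positive definite for every $\tau\in T$, or
\item $\Omega$ is the identity matrix and $R(\tau)V(\tau,\tau)R(\tau)^\top\neq0$ for some $\tau\in T$.
\end{compactenum}
Then $\prob(K_n>K^*_{n,1-\alpha})$ tends to $\alpha$ if $\mathrm H_0$ is true and to $1$ otherwise. For the latter conclusion, the condition on $V$ in {\upshape(b)} is not needed.
\end{corollary}
\begin{remark}
This is Hagemann's Theorem 3.6, except that he states the unweighted case without the condition on $V$. Some such condition is necessary for the size to tend to $\alpha$. Take $X_{ik}=1$, $c_i=2$, $Y_{i2}=-Y_{i1}$ standard normal, $T=\{1/2\}$, and $B=[-1,1]$. Then $\hat\beta_n=0$ is a minimizer, and with this choice the true hypothesis $\beta(1/2)=0$ is never rejected.
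\end{remark}

\section{Conclusion}\label{s:conc}
The validity of the wild gradient bootstrap follows from a maximal inequality for processes with one jump, a finite net, and convexity. The argument treats the estimator and its bootstrap version together and obtains moments along with distributions. It relies on a correctly specified linear model, since this is what makes $\tau\mapsto X_{ik}^\top\beta(\tau)$ monotone. I do not know whether an equally short argument is available under misspecification.

\appendix
\section*{Appendix}
\section{Auxiliary Definitions and Results}\label{s:aux}
Assumptions \ref{as:data}--\ref{as:lim} are in force from now on. The letter $C$ stands for a finite constant that may change from line to line. It never depends on $n$, on $\tau$, or on the quantities $m$, $r$, $\eta$, and $s$ introduced below.

I use two classical inequalities for independent centered real variables $\zeta_1,\dots,\zeta_n$; see \citet[Chapter 2]{petrov1995}. Rosenthal's inequality states that
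$$\ev\Bigl|\sum_i\zeta_i\Bigr|^q\leq C\Bigl(\sum_i\ev\zeta_i^2\Bigr)^{q/2}+C\sum_i\ev|\zeta_i|^q,$$
with $C$ depending only on $q$. If the $\zeta_i$ are symmetric, L\'evy's inequality states that $\prob(\max_l|\sum_{i\leq l}\zeta_i|>x)\leq2\prob(|\sum_{i\leq n}\zeta_i|>x)$ for all $x>0$.

Say that a sequence $R_n\geq0$ \emph{has $q$-tails} if $\prob(R_n>r)\leq Cr^{-q}$ for all $n$ and all $r>0$. The property is preserved by sums. For $0<p<q$, the formula $\ev R_n^p=\int_0^\infty pr^{p-1}\prob(R_n>r)\,dr$ shows that $\ev R_n^p$ is then bounded. By dominated convergence,
\begin{equation}\label{eq:ui}
\text{if $R_n$ has $q$-tails and $R_n\pto0$, then $\ev R_n^p\to0$.}
\end{equation}
This remains true for outer expectations, because a nonmeasurable $R_n$ has a least measurable majorant with the same tail probabilities \citep[Lemmas 1.2.1 and 1.2.2]{vandervaartwellner1996}.

Let $w$ denote either of the weight sequences $w_i\equiv1$ and $w_i=W_i$. For $h\in\R^d$ and $\tau\in T$, define the local gradient and its centered version by
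$$S_n^w(h,\tau)=\frac1{\sqrt n}\sum_{i=1}^nw_iz_i\bigl(\beta(\tau)+h/\sqrt n,\tau\bigr),\qquad G_n^w(h,\tau)=S_n^w(h,\tau)-\ev S_n^w(h,\tau).$$
Put $\mu_n(b,\tau)=-n^{-1}\sum_i\ev z_i(\beta(\tau)+b,\tau)$. Then $\mu_n(0,\tau)=0$ and
\begin{equation}\label{eq:split}
S_n^1(h,\tau)=G_n^1(h,\tau)-\sqrt n\,\mu_n(h/\sqrt n,\tau),\qquad S_n^W(h,\tau)=G_n^W(h,\tau).
\end{equation}

The first lemma is the only maximal inequality needed. The next two describe the random and the deterministic part of \eqref{eq:split}. The last one linearizes any perturbed QR problem.

\begin{lemma}\label{l:jump}
If $(\xi_i,U_i)$, $i=1,\dots,n$, are independent pairs of real variables with $\ev|\xi_i|^q<\infty$, then
$$\ev\sup_{t\in\R}\Bigl|\sum_i\bigl(\xi_i1\{U_i<t\}-\ev\xi_i1\{U_i<t\}\bigr)\Bigr|^q\leq C\Bigl(\sum_i\ev\xi_i^2\Bigr)^{q/2}+C\sum_i\ev|\xi_i|^q.$$
\end{lemma}

\begin{lemma}\label{l:grad}
For both choices of $w$,
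\begin{compactenum}[\upshape(i)]
\item for each $\varepsilon>0$ there is a $C_\varepsilon<\infty$ such that $\prob(\sup_{|h|\leq r}|G_n^w(h,\tau)|_T>\varepsilon r)\leq C_\varepsilon r^{-q}$ for all $n$ and all $r>0$; in particular, $|G_n^w(0,\tau)|_T$ has $q$-tails;
\item $\sup_{|h|\leq r}|G_n^w(h,\tau)-G_n^w(0,\tau)|_T\pto0$ for each $r>0$; and
\item $\limsup_n\ev\sup_{|\tau-\tau'|\leq1/m}|G_n^w(0,\tau)-G_n^w(0,\tau')|^q\leq Cm^{1-q/2}$ for each integer $m\geq1$.
\end{compactenum}
\end{lemma}

\begin{lemma}\label{l:mean}
\begin{compactenum}[\upshape(i)]
\item There is a $\kappa>0$ such that $u^\top\mu_n(ru,\tau)\geq\kappa r$ for all $n$, $\tau\in T$, $|u|=1$, and $0\leq r\leq\diam B$.
\item The maps $\tau\mapsto\beta(\tau)$ and $\tau\mapsto J(\tau)$ are continuous on $T$, and for each $r>0$ we have $\sup_{|h|\leq r}|\sqrt n\,\mu_n(h/\sqrt n,\tau)-J(\tau)h|_T\to0$.
\end{compactenum}
\end{lemma}

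\begin{lemma}\label{l:argmin}
Let $v_n\colon T\to\R^d$ be random functions such that $|v_n|_T$ has $q$-tails. Suppose $\tilde\beta_n(\tau)$ minimizes $\M_n(\beta,\tau)+v_n(\tau)^\top\beta/\sqrt n$ over $B$, and put
$$\tilde h_n(\tau)=\sqrt n\bigl(\tilde\beta_n(\tau)-\beta(\tau)\bigr),\qquad \bar h_n(\tau)=J^{-1}(\tau)\bigl(G_n^1(0,\tau)-v_n(\tau)\bigr).$$
Then $|\tilde h_n|_T$ has $q$-tails and $\ev|\tilde h_n-\bar h_n|_T^p\to0$ for $0<p<q$.
\end{lemma}

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:jump}]
The process is left-continuous, so its supremum is measurable. Let $\epsilon_i$ be independent random signs, independent of the pairs. Replace the expectations inside the sum by an independent copy of the pairs, using Jensen's inequality, and insert the signs in the resulting symmetric differences. This bounds the left-hand side by $2^q\ev\sup_t|\sum_i\epsilon_i\xi_i1\{U_i<t\}|^q$. Now condition on the pairs and list them in increasing order of $U_i$. Every sum inside the supremum is then a partial sum of the $\epsilon_i\xi_i$, so L\'evy's inequality gives the bound $2^{q+1}\ev|\sum_i\epsilon_i\xi_i|^q$. Apply Rosenthal's inequality to finish.
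\end{proof}

\begin{proof}[Proof of Lemma \ref{l:grad}]
Fix a position $k$ and a coordinate of $w_iX_{ik}$, and let $a_i$ be the positive part, or the negative part, of that coordinate. I drop the index $k$ and sum over those $i\leq n$ with $c_i\geq k$. The triples $(a_i,X_i,Y_i)$ are independent, $a_i\geq0$, and $\ev a_i^q\leq C$. Given $(a_i,X_i)$, the density of $Y_i$ is $f_i(\cdot\mid X_i)$. For a measurable \emph{shift} $s\colon\R^d\to\R$ and $t\in[0,1]$, define $U_i(s)=F_i(Y_i-s(X_i)\mid X_i)$ and
\begin{gather*}
I_i(s,t)=1\{U_i(s)<t\}=1\{Y_i<Q_i(t\mid X_i)+s(X_i)\},\\
H_n(s,t)=\frac1{\sqrt n}\sum_i\Bigl(a_i\bigl(I_i(s,t)-t\bigr)-\ev a_i\bigl(I_i(s,t)-t\bigr)\Bigr).
\end{gather*}
Let $s_h(x)=x^\top h/\sqrt n$. By Assumption \ref{as:model}, each coordinate of $G_n^w(h,\tau)$ is a signed sum of at most $2c_{\max}$ processes of the form $H_n(s_h,\tau)$. It is therefore enough to prove the lemma for one such process. The indicator $I_i(s,t)$ is nondecreasing in $s$, and because $F_i$ has a bounded density,
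\begin{equation}\label{eq:cond}
\ev\bigl(I_i(0,t)\mid a_i,X_i\bigr)=t,\qquad \ev\bigl(|I_i(s,t)-I_i(s',t)|\bigm| a_i,X_i\bigr)\leq C|s(X_i)-s'(X_i)|.
\end{equation}

\emph{A single shift.} The process $H_n(s,t)$ equals the process of Lemma \ref{l:jump}, with $\xi_i=a_i/\sqrt n$ and $U_i=U_i(s)$, minus $tA_n$, where $A_n=n^{-1/2}\sum_i(a_i-\ev a_i)$. Rosenthal's inequality gives $\ev|A_n|^q\leq C$. Hence, for every shift,
\begin{equation}\label{eq:global}
\ev\sup_t|H_n(s,t)|^q\leq C.
\end{equation}

Next, let $s$ depend on $n$ in such a way that $|s(x)|\leq M|x|/\sqrt n$ for a fixed $M$. By H\"older's inequality and \eqref{eq:cond},
$$\delta_n:=\sup_{i,t}\ev a_i^2|I_i(s,t)-I_i(0,t)|\leq C(M/\sqrt n)^{1-2/q}\to0.$$
Put $t_j=j/m$. For $t\in[t_j,t_{j+1}]$ we have
$$I_i(s,t)-I_i(s,t_j)=1\{t_j\leq U_i(s)<t_{j+1}\}\,1\{U_i(s)<t\}.$$
Apply Lemma \ref{l:jump} with $\xi_i=n^{-1/2}a_i1\{t_j\leq U_i(s)<t_{j+1}\}$. Here $\sum_i\ev|\xi_i|^q\leq Cn^{1-q/2}$, and $\sum_i\ev\xi_i^2\leq C/m+2\delta_n$ by the first part of \eqref{eq:cond}. The term $tA_n$ varies by at most $|A_n|/m$ on the interval. Since two points within $1/m$ of each other lie in equal or adjacent intervals,
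\begin{align}
\ev\sup_{|t-t'|\leq1/m}|H_n(s,t)-H_n(s,t')|^q&\leq3^q\sum_{j=0}^{m-1}\ev\sup_{t_j\leq t\leq t_{j+1}}|H_n(s,t)-H_n(s,t_j)|^q\notag\\
&\leq Cm\bigl((1/m+\delta_n)^{q/2}+n^{1-q/2}\bigr).\label{eq:modulus}
\end{align}
The right-hand side tends to $Cm^{1-q/2}$, and $s=0$ gives (iii). At each grid point, $H_n(s,t_j)-H_n(0,t_j)$ has mean zero and variance at most $\delta_n$. Combine this with \eqref{eq:modulus} for the shifts $s$ and $0$. Letting $n\to\infty$ and then $m\to\infty$ shows that
\begin{equation}\label{eq:local}
\sup_t|H_n(s,t)-H_n(0,t)|\pto0.
\end{equation}

\emph{A ball of shifts.} Fix $\eta\in(0,1)$. Choose $N$ points $g$ in the ball $\{|h|\leq r\}$ such that every point of the ball is within $\eta r$ of one of them. By scaling, $N$ can be taken to depend only on $\eta$ and $d$. Define
$$s_g^\pm(x)=\bigl(x^\top g\pm\eta r|x|\bigr)/\sqrt n.$$
If $|h-g|\leq\eta r$, then $s_g^-\leq s_h\leq s_g^+$, so the sum $n^{-1/2}\sum_ia_iI_i(s_h,t)$ lies between the corresponding sums for $s_g^-$ and $s_g^+$. By \eqref{eq:cond}, the expectations of these two sums differ by at most $C\eta r\sup_i\ev a_i|X_i|$. Thus, for all $t$,
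\begin{equation}\label{eq:bracket}
H_n(s_g^-,t)-C\eta r\leq H_n(s_h,t)\leq H_n(s_g^+,t)+C\eta r.
\end{equation}
For (i), choose $\eta$ with $C\eta\leq\varepsilon/2$. By \eqref{eq:bracket}, \eqref{eq:global}, and Markov's inequality,
$$\prob\Bigl(\sup_{|h|\leq r}\sup_t|H_n(s_h,t)|>\varepsilon r\Bigr)\leq\sum_{g,\pm}\prob\Bigl(\sup_t|H_n(s_g^\pm,t)|>\varepsilon r/2\Bigr)\leq 2NC(\varepsilon r/2)^{-q}.$$
For (ii), subtract $H_n(0,t)$ in \eqref{eq:bracket} and apply \eqref{eq:local} with $M=2r$ to each of the $2N$ shifts. The supremum in question is at most $C\eta r+o_{\mathrm P}(1)$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mean}]
Conditioning on $X_{ik}$ gives
$$\mu_n(b,\tau)=\frac1n\sum_{i,k}\ev X_{ik}\Bigl(F_{ik}\bigl(X_{ik}^\top(\beta(\tau)+b)\mid X_{ik}\bigr)-\tau\Bigr).$$
Let $\gamma=\min\{1,q-2\}$. The densities are bounded and Lipschitz, hence uniformly H\"older of order $\gamma$, and $\ev|X_{ik}|^{2+\gamma}\leq C$. Therefore
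\begin{equation}\label{eq:taylor}
|\mu_n(b,\tau)-J_n(\tau)b|\leq C|b|^{1+\gamma},\qquad|J_n(\tau)-J_n(\tau')|\leq C|\beta(\tau)-\beta(\tau')|^\gamma.
\end{equation}
The first bound shows that $u^\top\mu_n(ru,\tau)\geq\lambda r/2$ for all $r$ up to some fixed $r_0>0$. Because $r\mapsto u^\top\mu_n(ru,\tau)$ is nondecreasing, (i) holds with $\kappa=(\lambda/2)\min\{1,r_0/\diam B\}$.

For $b=\beta(\tau')-\beta(\tau)$ we have $\mu_n(b,\tau)=(\tau'-\tau)n^{-1}\sum_{i,k}\ev X_{ik}$, so (i) yields $\kappa|b|\leq C|\tau'-\tau|$. Thus $\beta$ is Lipschitz and, by \eqref{eq:taylor}, the $J_n$ are equicontinuous on the compact set $T$. Their convergence is therefore uniform and $J$ is continuous. The first bound in \eqref{eq:taylor} now gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:argmin}]
Write $\beta=\beta(\tau)+h/\sqrt n$ and multiply the objective by $n$. The result is a convex function $\ell$ of $h$ that has $v_n(\tau)-S_n^1(h,\tau)$ as a subgradient at $h$. It is minimized over the convex set $B_n(\tau)=\sqrt n(B-\beta(\tau))$ by $\tilde h=\tilde h_n(\tau)$. Suppose that $h_0\in B_n(\tau)$ and $|\tilde h-h_0|>r$, and let $u$ be the unit vector pointing from $h_0$ to $\tilde h$. The point $h=h_0+ru$ lies in $B_n(\tau)$, so $0\geq\ell(\tilde h)-\ell(h)\geq(v_n(\tau)-S_n^1(h,\tau))^\top(\tilde h-h)$. Since $\tilde h-h$ is a positive multiple of $u$,
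\begin{equation}\label{eq:sphere}
u^\top\bigl(v_n(\tau)-S_n^1(h_0+ru,\tau)\bigr)\leq0.
\end{equation}

\emph{A large sphere.} If $|\tilde h_n(\tau)|>r$ for some $\tau$, then $r/\sqrt n\leq\diam B$. Use \eqref{eq:sphere} with $h_0=0$, together with \eqref{eq:split} and Lemma \ref{l:mean}(i), to obtain
$$\kappa r\leq\sqrt n\,u^\top\mu_n(ru/\sqrt n,\tau)\leq|v_n|_T+\sup_{|h|\leq r}|G_n^1(h,\tau)|_T.$$
By Lemma \ref{l:grad}(i) and the assumption on $v_n$, this has probability at most $Cr^{-q}$. Hence $|\tilde h_n|_T$ has $q$-tails. So does $|\bar h_n|_T$, because the eigenvalues of $J(\tau)$ are at least $\lambda$.

\emph{A small sphere.} Fix $r,\varepsilon>0$. By Lemma \ref{l:mean}(ii), $\beta(T)$ is a compact subset of the interior of $B$. For large $n$, every $B_n(\tau)$ therefore contains the ball $\{|h|\leq r\}$. By \eqref{eq:split} and Lemmas \ref{l:grad}(ii) and \ref{l:mean}(ii),
$$D_n:=\sup_{|h|\leq r+\varepsilon}\bigl|S_n^1(h,\tau)-G_n^1(0,\tau)+J(\tau)h\bigr|_T\pto0.$$
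Suppose that $|\bar h_n|_T\leq r$ and that $|\tilde h_n(\tau)-\bar h_n(\tau)|>\varepsilon$ for some $\tau$. Then \eqref{eq:sphere}, with center $h_0=\bar h_n(\tau)$ and radius $\varepsilon$, gives
$$0\geq u^\top\Bigl(v_n(\tau)-G_n^1(0,\tau)+J(\tau)\bigl(\bar h_n(\tau)+\varepsilon u\bigr)\Bigr)-D_n=\varepsilon u^\top J(\tau)u-D_n\geq\varepsilon\lambda-D_n.$$
It follows that $\limsup_n\prob(|\tilde h_n-\bar h_n|_T>\varepsilon)\leq Cr^{-q}$. Let $r\to\infty$ and apply \eqref{eq:ui}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Lemma \ref{l:argmin} with $v_n=0$ gives \eqref{eq:bahadur} and shows that $|Z_n|_T$ has $q$-tails. It remains to find the limit of the linear term. For both choices of $w$, put
$$L_n^w(\tau)=J^{-1}(\tau)G_n^w(0,\tau)=J^{-1}(\tau)\frac1{\sqrt n}\sum_{i=1}^nw_iz_i(\tau).$$
The summands are independent and centered with bounded $q$th moments, and the covariance function $J^{-1}(\tau)\Sigma_n(\tau,\tau')J^{-1}(\tau')$ tends to $V(\tau,\tau')$. By Lyapunov's central limit theorem, the finite-dimensional distributions of $L_n^w$ have centered Gaussian limits with covariance $V$. Lemma \ref{l:grad}(i) and (iii) and the uniform continuity of $J^{-1}$ give $\ev|L_n^w|_T^2\leq C$ and
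\begin{equation}\label{eq:equi}
\lim_{m\to\infty}\limsup_{n\to\infty}\ev\sup_{|\tau-\tau'|\leq1/m}|L_n^w(\tau)-L_n^w(\tau')|^2=0.
\end{equation}
On a compact index set, finite-dimensional convergence and \eqref{eq:equi} imply weak convergence in $\ell^\infty(T)^d$ to a process with continuous paths \citep[Theorems 1.5.4 and 1.5.7 and Addendum 1.5.8]{vandervaartwellner1996}. Hence $L_n^w\leadsto\Z$, and $Z_n\leadsto\Z$ by \eqref{eq:bahadur}. By the portmanteau theorem, \eqref{eq:equi} also holds with $\Z$ in place of $L_n^w$. In particular, $V$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boot}]
(i)~By \eqref{eq:split}, $\W_n(\tau)=G_n^W(Z_n(\tau),\tau)$. Lemma \ref{l:grad}(i) gives
$$\prob(|\W_n|_T>r)\leq\prob(|Z_n|_T>r)+\prob\Bigl(\sup_{|h|\leq r}|G_n^W(h,\tau)|_T>r\Bigr)\leq Cr^{-q}.$$
Since $|Z_n|_T$ is bounded in probability, Lemma \ref{l:grad}(ii) gives $|\W_n(\tau)-G_n^W(0,\tau)|_T\pto0$. By \eqref{eq:ui}, this convergence also holds in $p$th mean. Apply Lemma \ref{l:argmin} once with $v_n=\W_n$ and once with $v_n=0$, and subtract. The result is $\ev|Z_n^*+L_n^W|_T^p\to0$.

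(ii)~Because $L_n^W\leadsto\Z$ and $\Z$ is symmetric, part (i) gives $Z_n^*\leadsto\Z$. For the conditional statement, choose maps $\pi_m\colon T\to T$ with finite range and $|\pi_m(\tau)-\tau|\leq1/m$. Put $L_{nm}=-L_n^W\circ\pi_m$ and let $\Delta_{nm}$ be the least measurable majorant of $|Z_n^*-L_{nm}|_T$. Part (i) with $p=2$ and \eqref{eq:equi} yield
\begin{equation}\label{eq:finite}
\lim_{m\to\infty}\limsup_{n\to\infty}\ev\Delta_{nm}^2=0.
\end{equation}
For fixed $\tau$ and $\tau'$, the matrices $z_i(\tau)z_i(\tau')^\top$ are independent with bounded moments of order $q/2>1$. The law of large numbers and Assumption \ref{as:lim} give the first of the two limits
\begin{equation}\label{eq:lln}
\ev\biggl|\frac1n\sum_{i=1}^nz_i(\tau)z_i(\tau')^\top-\Sigma(\tau,\tau')\biggr|\to0,\qquad\ev n^{-q/2}\sum_{i=1}^n|z_i(\tau)|^q\to0,
\end{equation}
and the second is immediate. Fix $m$. Every subsequence has a further subsequence along which the variables in \eqref{eq:lln} tend to zero almost surely for all $\tau,\tau'$ in the range of $\pi_m$. Along it, Lyapunov's theorem applies to the finite-dimensional vector $L_{nm}$, given almost any realization of the data. The bounded Lipschitz distance metrizes weak convergence in Euclidean space, so
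$$e_{nm}:=\sup_{\phi\in\mathrm{BL}_1}|\ev^*\phi(L_{nm})-\ev\phi(\Z\circ\pi_m)|\pto0.$$
Finally,
$$\sup_{\phi\in\mathrm{BL}_1}|\ev^*\phi(Z_n^*)-\ev\phi(\Z)|\leq\ev^*\Delta_{nm}+e_{nm}+\ev|\Z\circ\pi_m-\Z|_T.$$
Let $n\to\infty$ and then $m\to\infty$, using \eqref{eq:finite} for the first term and \eqref{eq:equi} for $\Z$ in the last.

(iii)~For all $\tau,\tau'\in T$,
$$\bigl|\hat V_n^*(\tau,\tau')-\ev^*L_{nm}(\tau)L_{nm}(\tau')^\top\bigr|\leq\ev^*\bigl(\Delta_{nm}^2+2\Delta_{nm}|L_{nm}|_T\bigr).$$
The right-hand side does not depend on $(\tau,\tau')$ and has expectation at most $\ev\Delta_{nm}^2+C(\ev\Delta_{nm}^2)^{1/2}$. With $\sigma=\pi_m(\tau)$ and $\sigma'=\pi_m(\tau')$,
$$\ev^*L_{nm}(\tau)L_{nm}(\tau')^\top=J^{-1}(\sigma)\biggl(\frac1n\sum_{i=1}^nz_i(\sigma)z_i(\sigma')^\top\biggr)J^{-1}(\sigma').$$
By \eqref{eq:lln}, this tends in mean to $V(\sigma,\sigma')$ for each of the finitely many pairs $(\sigma,\sigma')$. Let $n\to\infty$ and then $m\to\infty$, using \eqref{eq:finite} and the uniform continuity of $V$.
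\end{proof}

\begin{proof}[Proof of Corollary \ref{c:test}]
In case (a), $\Omega_\infty(\tau)=R(\tau)V(\tau,\tau)R(\tau)^\top$ is continuous and positive definite on the compact set $T$. Theorem \ref{th:boot}(iii) then gives $|\Omega^{-1/2}-\Omega_\infty^{-1/2}|_T\pto0$. In case (b), put $\Omega_\infty=\Omega$. Let $K=|\Omega_\infty^{-1/2}R\Z|_T$. By Theorem \ref{th:boot}(ii) and Slutsky's lemma, the conditional law of $K_n^*$ converges weakly in probability to the law of $K$. In particular, $K^*_{n,1-\alpha}$ is bounded in probability. If $\mathrm H_0$ fails at some $\tau$, then $K_n\to\infty$ in probability by Theorem \ref{th:clt}, and the test rejects with probability tending to one.

If $\mathrm H_0$ holds, then $K_n\leadsto K$. The norm of a centered Gaussian element of a separable Banach space has a continuous distribution function unless the element vanishes almost surely. (This is Theorem 11.1 of \citet{davydovetal1998}, combined with the fact that every ball about zero has positive probability.) Thus $K$ has a continuous distribution function $F$. For every small $\varepsilon>0$, the critical value $K^*_{n,1-\alpha}$ therefore lies between $F^{-1}(1-\alpha-\varepsilon)$ and $F^{-1}(1-\alpha+\varepsilon)$ with probability tending to one. All limit points of the rejection probability lie in $[\alpha-\varepsilon,\alpha+\varepsilon]$, and $\varepsilon$ is arbitrary.
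\end{proof}

\end{document}
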